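\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ext}{\mathcal E}
\newcommand{\LARG}{\mathrm{LARG}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Geometric random graphs and Rado sets in separable Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sample a countable dense set from a measure on a separable Banach space, and join pairs at distance less than $1$ independently with probability $p$. Bonato, Janssen and Quas proved that, in the space $c$ of convergent sequences, all non-aligned fully supported measures almost surely produce the same graph. We determine all separable Banach spaces with this property. They are the spaces of continuous functions on a countable compact set, normed by $\sup_t|x(t)|/m(t)$ with $m$ a bounded positive integer-valued function. Every other space, including $c_0$ and $C[0,1]$, carries a non-degenerate Gaussian measure for which two independent graphs on the same random vertex set are almost surely non-isomorphic. Among spaces with separable dual, we also determine those in which at least one Gaussian measure produces a unique graph. Finally, we show that outside the class of Grothendieck's $G$-spaces no Gaussian measure does so.
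\end{abstract}

\maketitle

\section{Introduction}

If each pair of natural numbers is made adjacent independently with probability $p\in(0,1)$, the outcome is almost surely isomorphic to one fixed graph, the Rado graph. This was observed by Erd\H{o}s and R\'enyi \cite{ER}. Bonato and Janssen \cite{BJ} found that the same phenomenon can occur under geometric constraints. Let $V$ be a countable dense subset of a real Banach space $X$. The \emph{local area random graph} $\LARG(V,p)$ is formed on $V$ by joining each pair at distance less than $1$, independently, with probability $p$. As in \cite{BBGLW}, the set $V$ is \emph{Rado} if, for each $p\in(0,1)$, two independent samples are almost surely isomorphic. It is \emph{strongly non-Rado} if, for each $p$, they are almost surely non-isomorphic.

In finite dimensions the typical behaviour is understood. Almost all countable dense sets are Rado in $\ell_\infty^d$ \cite{BJ}. Balister, Bollob\'as, Gunderson, Leader and Walters \cite{BBGLW} showed that almost all are strongly non-Rado in every other finite-dimensional space, and they asked what happens in infinite dimensions.

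The first answers were given by Bonato, Janssen and Quas \cite{BJQ1}. Their main theorem states that there is a graph $GR(c)$ which arises almost surely whenever $V$ is sampled from a non-aligned fully supported measure on $c$. They proved the same for $c_0$, assuming in addition that the measure is a product measure. In \cite{BJQ2} they found several measures on $C[0,1]$ for which almost all sets are Rado, and showed that these produce two different graphs.

In the negative direction, Balogh, Walters and Zs\'ak \cite{BWZ}, extending work of \v{S}emrl on $\ell_p$, proved that typical sets are strongly non-Rado in strictly convex reflexive spaces of dimension at least $2$. They asked in which spaces almost all sets are Rado \cite[Question 1]{BWZ}. Recently Wang, Tang and Luo \cite{WTL} replaced reflexivity by separability of the dual. They also proved the underlying rigidity theorem for several other classes, including complex spaces and uniformly non-square spaces.

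In this paper we find all spaces for which the main theorem of \cite{BJQ1} holds. The choice of measure matters, so we begin by fixing three classes of Borel probability measures $\mu$ on a separable space $X$.
\begin{itemize}
\item $\mu$ is \emph{non-aligned} if $\mu\{x:\ph(x)=r\}=0$ for every $r\in\R$ and every extreme point $\ph$ of the dual unit ball. For $c$ and $c_0$ this is the definition in \cite{BJQ1}.
\item $\mu$ is \emph{diffuse} if it is fully supported and $\mu\{x:N(x-y)=r\}=0$ for every non-zero continuous seminorm $N$, every $y\in X$ and every $r\ge0$.
\item $\mu$ is \emph{Gaussian} if every non-zero $\ph\in X^*$ is normally distributed with positive variance. Thus our Gaussian measures are always non-degenerate.
\end{itemize}
Diffuse measures are non-aligned, and Gaussian measures are diffuse (see Section~\ref{sec:random}). The phrase ``$\mu$-almost every $V$'' refers to the set of terms of $\mu^\N$-almost every sequence. We call $\mu$ \emph{Rado, with graph $\mathsf G$}, if for $\mu$-almost every $V$ and each $p\in(0,1)$, the graph $\LARG(V,p)$ is almost surely isomorphic to $\mathsf G$. We call $\mu$ \emph{strongly non-Rado} if $\mu$-almost every $V$ is strongly non-Rado.

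Let $Q$ be a non-empty compact metrizable space, and let $m\colon Q\to\N\cup\{\infty\}$ be any function that is finite on a dense set. Write $C(Q,m)$ for the completion of $C(Q)$ in the norm
\[
\|x\|_m=\sup_{t\in Q}\frac{|x(t)|}{m(t)}.
\]
No completion is needed if $m$ is bounded. Taking $Q$ finite gives $\ell_\infty^d$. Taking $Q=\N\cup\{\infty\}$ gives $c$ when $m=1$, and gives $c_0$ when $m(t)=t$.

\begin{theorem}\label{mainone}
For a separable Banach space $X$, the following are equivalent.
\begin{enumerate}
\item[(a)] There is a graph $GR(X)$ such that every non-aligned fully supported measure on $X$ is Rado with graph $GR(X)$.
\item[(b)] For every Gaussian measure $\mu$ on $X$, $\mu$-almost every $V$ is Rado.
\item[(c)] $X$ is isometric to $C(Q,m)$ with $Q$ countable and $m$ bounded.
\end{enumerate}
If these conditions fail, then some Gaussian measure on $X$ is strongly non-Rado.
\end{theorem}

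In particular, $c_0$ and $C[0,1]$ carry strongly non-Rado Gaussian measures, so the product hypothesis in \cite{BJQ1} cannot be dropped. The next theorem identifies the spaces with separable dual in which, as in $c_0$, a suitable choice of measure gives a unique graph.

\begin{theorem}\label{maintwo}
If $X$ is isometric to $C(Q,m)$ with $Q$ totally disconnected, then some Gaussian measure on $X$ is Rado. If $X^*$ is separable and $X$ is not of this form, then every diffuse measure on $X$ is strongly non-Rado.
\end{theorem}

Both converses rest on an obstruction that needs no assumption on the dual. A \emph{$G$-space}, in the sense of Grothendieck, is a space isometric to
\[
\{h\in C(S):h(s_i)=\lambda_ih(t_i)\text{ for all }i\in I\},
\]
where $S$ is compact Hausdorff, $s_i,t_i\in S$ and $\lambda_i\in\R$; see \cite{LW}.

\begin{theorem}\label{mainthree}
If a separable Banach space $X$ is not a $G$-space, then every diffuse measure on $X$ is strongly non-Rado. The same conclusion holds for every infinite-dimensional separable space that contains no isometric copy of $c_0$.
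\end{theorem}

Theorem~\ref{mainthree} covers every infinite-dimensional separable space that is reflexive, or strictly convex, or smooth. It also covers $L_1[0,1]$ and $\ell_1$, the latter being a case raised in \cite{BWZ}. These last two spaces have finite linear relations among their norming functionals, and so they are also within reach of the method of \cite{WTL}. Our argument does not require such relations.

Section~\ref{sec:step} describes the form of a graph isomorphism, and Section~\ref{sec:random} contains the positive results. Theorems~\ref{mainthree}, \ref{maintwo} and \ref{mainone} are then proved in Sections~\ref{sec:three}, \ref{sec:two} and \ref{sec:one}, respectively. One topological construction is postponed to the appendix.

All Banach spaces below are real, separable and non-zero, and $\N=\{1,2,\dots\}$. We write $\Ext$ for the set of extreme points of the closed unit ball $B_{X^*}$, $K$ for the weak$^*$ closure of $\Ext$, and $K'=K\setminus\{0\}$. In the weak$^*$ topology, $K$ is compact and metrizable, and $\Ext$ is a Borel subset of it. Evaluation embeds $X$ isometrically in $C(K)$.

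We use three classical theorems; see \cite{PhC,PhD}. By Mazur's theorem, the norm of $X$ is G\^ateaux differentiable on a dense set. By Milman's theorem, if a symmetric set $S\subseteq B_{X^*}$ satisfies $\|x\|=\sup_{\ph\in S}\ph(x)$ for all $x$, then its weak$^*$ closure contains $K$. By Choquet's theorem, for each $\ph\in B_{X^*}$ there is a probability measure $\nu$ on $\Ext$ that \emph{represents} $\ph$, meaning that $\ph(x)=\int\psi(x)\,d\nu(\psi)$ for all $x$.

\section{Geometric graphs and step-isometries}\label{sec:step}

We need a version of the geometric existential closure property of \cite{BJ} in which the open sets may come from a stronger norm. Let $E$ be a Banach space continuously and densely embedded in $X$, and let $V$ be a countable dense subset of $E$. A graph on $V$ is \emph{$E$-closed} if all its edges have length less than $1$ in $X$ and the following holds. Whenever $A\subseteq F\subseteq V$ are finite, and $O\subseteq E$ is a non-empty open set with $\|z-y\|_X<1$ for all $z\in O$ and $y\in A$, there is a vertex in $O\setminus F$ whose set of neighbours in $F$ is $A$.

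\begin{lemma}\label{closed}
For each $p\in(0,1)$, the graph $\LARG(V,p)$ is almost surely $E$-closed.
\end{lemma}

\begin{proof}
We may restrict $O$ to a countable base, so there are countably many requirements. For each requirement, the infinitely many vertices of $O\setminus F$ succeed independently, each with probability at least $\min(p,1-p)^{|F|}$.
\end{proof}

If $V$ is countable and dense in $X$, then almost surely, for all $x,y\in V$ and all integers $k\ge2$, the graph distance from $x$ to $y$ in $\LARG(V,p)$ is at most $k$ if and only if $\|x-y\|<k$ \cite{BJ}. Accordingly, by a \emph{step-isometry} we mean a bijection $f\colon V\to W$ between dense subsets of $X$ such that
\[
\|x-y\|<k\iff\|f(x)-f(y)\|<k\qquad(x,y\in V,\ k=2,3,\dots).
\]
The usual definition includes $k=1$; see \cite{BWZ} for the reason to omit it. Almost surely, every isomorphism between two samples of $\LARG(V,p)$ is a step-isometry. This gives the following variant of a criterion in \cite{BBGLW,BWZ}.

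\begin{lemma}\label{criterion}
Let $V$ be countable and dense in $X$, and let $y_1,y_2,\dots\in V$ be distinct, with mutual distances less than $1$. Suppose there are sets $A_i$ of size at most $3$ such that $f(y_i)\in A_i$ for every $i$ and every step-isometry $f\colon V\to V$. Then $V$ is strongly non-Rado.
\end{lemma}

\begin{proof}
Let $G$ and $H$ be independent samples, and condition on $H$. Outside a null event, $G\cong H$ forces the graph induced by $G$ on $y_1,\dots,y_n$ to be one of at most $3^n$ specified graphs. This has probability at most $3^n\max(p,1-p)^{\binom n2}$, which tends to $0$.
\end{proof}

As in \cite{BJQ1}, we approximate step-isometries by linear maps.

\begin{theorem}[Dilworth {\cite[Proposition 2]{Dil}}]\label{dil}
Let $T\colon X\to Y$ be a map between real Banach spaces. Suppose that $\big|\|Tx-Tx'\|-\|x-x'\|\big|$ is bounded on $X\times X$, and that the distance to $T(X)$ is bounded on $Y$. Then there is a surjective linear isometry $U\colon X\to Y$ with $\sup_x\|Tx-Ux\|<\infty$.
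\end{theorem}

A step-isometry $f$ changes distances by at most $2$. Extend it to $X$ by sending each $x\notin V$ to $f(x')$, for some $x'\in V$ with $\|x-x'\|<1$. Theorem~\ref{dil} applies to this extension. Hence
\begin{equation}\label{factor}
f=U\circ f_0,
\end{equation}
where $U$ is a surjective linear isometry of $X$ and $f_0$ is a step-isometry with $\sup_{x\in V}\|f_0(x)-x\|<\infty$. We call a step-isometry with this last property \emph{bounded}.

The case $k=0$ of the next lemma, for derivatives of the norm, is due to Wang, Tang and Luo \cite[Section 2]{WTL}. The proof is the same for all $k$.

\begin{lemma}\label{order}
Let $f\colon V\to W$ be a bounded step-isometry. For $\ph\in K$, $x,y\in V$ and $k\in\Z$, if $\ph(x-y)>k$ then $\ph(f(x)-f(y))\ge k$.
\end{lemma}

\begin{proof}
The functionals satisfying this implication form a weak$^*$ closed set. By the theorems of Mazur and Milman, we may therefore assume that $\ph$ is the derivative of the norm at a unit vector $e$.

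Choose $s$ with $\ph(y)+k<s<\ph(x)$, and choose $z_n\in V$ with $\|z_n-(n+s)e\|\to0$. Then $\|z_n-x\|=n+s-\ph(x)+o(1)$, and likewise for $y$. So for large $n$,
\[
\|f(z_n)-f(x)\|<n\quad\text{and}\quad\|f(z_n)-f(y)\|\ge n+k.
\]
Let $\psi_n$ be a unit functional norming $f(z_n)-f(y)$. Then $\psi_n(f(x)-f(y))>k$. Since $f(z_n)-f(y)=ne+O(1)$, we have $\psi_n(e)\to1$. The only element of $B_{X^*}$ norming $e$ is $\ph$, so $\psi_n\to\ph$ weak$^*$, and the lemma follows.
\end{proof}

Call a non-zero $\ph\in X^*$ a \emph{coordinate} of the bounded step-isometry $f$ if there is an increasing homeomorphism $g_\ph$ of $\R$ with
\[
\ph(f(x))=g_\ph(\ph(x))\qquad(x\in V).
\]
By density, $g_\ph$ is unique, and $|g_\ph(r)-r|\le\|\ph\|\sup_x\|f(x)-x\|$. Non-zero multiples of coordinates are coordinates, with
\begin{equation}\label{scale}
g_{\lambda\ph}(r)=\lambda g_\ph(r/\lambda).
\end{equation}
The monotone envelope in the next proof also appears in \cite{WTL}, and the argument with a ball of radius $2$ is close to one in \cite[Section 2]{BJQ2}.

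\begin{lemma}\label{coord}
Let $f\colon V\to W$ be a bounded step-isometry.
\begin{enumerate}
\item If $\ph_j$ and $\ph$ are coordinates, $\ph_j\to\ph$ weak$^*$ and $r_j\to r$, then $g_{\ph_j}(r_j)\to g_\ph(r)$.
\item Every $\ph\in K'$ is a coordinate, and $g_\ph(r+1)=g_\ph(r)+1$ for all $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $x,y\in V$ with $\ph(x)<r<\ph(y)$. For large $j$ we have $\ph_j(f(x))\le g_{\ph_j}(r_j)\le\ph_j(f(y))$. The outer terms tend to $g_\ph(\ph(x))$ and $g_\ph(\ph(y))$, which can be made as close to $g_\ph(r)$ as we wish.

For (2), put $g(r)=\sup\{\ph(f(x)):x\in V,\ \ph(x)<r\}$. This function is finite, non-decreasing and left-continuous. By Lemma~\ref{order},
\begin{equation}\label{sandwich}
g(\ph(x))\le\ph(f(x))\le g(\ph(x)+)\qquad(x\in V).
\end{equation}
If $\ph(x)<r$ and $k\in\Z$, there is $y\in V$ with $\ph(x)+k<\ph(y)<r+k$. So Lemma~\ref{order} also gives $g(r+k)\ge g(r)+k$. Using $k=\pm1$, we get $g(r+1)=g(r)+1$.

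It is enough to show that $g$ is continuous. Indeed, \eqref{sandwich} then gives $\ph\circ f=g\circ\ph$, and the same reasoning for $f^{-1}$ supplies a continuous inverse of $g$.

Suppose first that $\|\ph\|=1$, and that the interval $I=(g(a),g(a+))$ is non-empty. By \eqref{sandwich}, $\ph(f(y))\in I$ forces $\ph(y)=a$, and $\ph(f(z))\in I+2$ forces $\ph(z)=a+2$. Since $W$ is dense and $\|\ph\|=1$, we can find such $y$ and $z$ with $\|f(z)-f(y)\|<2$. But $\|z-y\|\ge\ph(z-y)=2$, a contradiction. This proves (2) when $\|\ph\|=1$, and in particular on $\Ext$.

For general $\ph\in K'$, let $\nu$ be a measure on $\Ext$ representing $\ph$, and set $\Phi(x)=\int g_\psi(\psi(x))\,d\nu(\psi)$. The integrand is measurable by (1). The function $\Phi$ is continuous on $X$ by dominated convergence, and it equals $\ph\circ f$ on $V$. Given $a$, choose sequences $x_j,y_j\in V$ with a common limit and with $\ph(x_j)<a<\ph(y_j)$. Then $\Phi(x_j)\le g(a)\le g(a+)\le\Phi(y_j)$, so $g(a)=g(a+)$.
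\end{proof}

\section{Random infinite sets in $C(Q,m)$}\label{sec:random}

We first note that Gaussian measures are diffuse. It is standard that they are fully supported. By \cite{PhG}, a Lipschitz function $X\to\R$ is G\^ateaux differentiable almost everywhere for every Gaussian measure. The Lipschitz function $x\mapsto|N(x-y)-r|$ is not differentiable at any of its zeros, so these form a null set.

Call $V\subseteq C(Q)$ \emph{integer distance free} (i.d.f.) if $x(t)-y(t)\notin\Z$ for all distinct $x,y\in V$ and all $t\in Q$. The following back-and-forth argument is modelled on those in \cite{BJ,BJQ1}.

\begin{theorem}\label{backforth}
Let $X=C(Q,m)$. Let $V$ and $W$ be countable i.d.f.\ sets that are dense in $C(Q)$ for the supremum norm. If $G$ and $H$ are $C(Q)$-closed graphs on $V$ and $W$, then $G\cong H$.
\end{theorem}

\begin{proof}
If $z\in C(Q)$ takes no integer value, then
\begin{equation}\label{floor}
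\|z\|_m<1\iff -m(t)\le\lfloor z(t)\rfloor<m(t)\text{ for all }t\in Q.
\end{equation}
Indeed, the right side says that $|z|<m$ pointwise. By compactness, $z$ stays at some distance $\delta>0$ from $\Z$. So $|z|<m$ implies $\|z\|_m\le\|z\|_\infty/(\|z\|_\infty+\delta)<1$. The converse is clear.

Consider isomorphisms $y\mapsto y'$ from an induced subgraph of $G$ on a finite set $F$ onto an induced subgraph of $H$, such that
\[
\lfloor y(t)-z(t)\rfloor=\lfloor y'(t)-z'(t)\rfloor\qquad(y,z\in F,\ t\in Q).
\]
Any map with a one-point domain qualifies. We show that each such map extends to any given $x\in V\setminus F$. By symmetry its range can be extended in the same way, and alternating the two steps yields an isomorphism from $G$ to $H$.

For $y\in F$ put $k_y=\lfloor x-y\rfloor$. This is a continuous function on $Q$, since $V$ is i.d.f. Define
\[
\ell=\max_{y\in F}(y'+k_y),\qquad r=\min_{y\in F}(y'+k_y+1).
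\]
For $y,z\in F$ we have $y+k_y<x<z+k_z+1$, so $y-z<k_z-k_y+1$. The right side is integer-valued, and hence $y'-z'<k_z-k_y+1$ as well. Thus $\ell<r$ everywhere, and $O=\{w\in C(Q):\ell<w<r\}$ is open and non-empty.

For $w\in O$ and $y\in F$, the function $w-y'$ avoids $\Z$ and has integer part $k_y$. Consequently $\lfloor y'-w\rfloor=\lfloor y-x\rfloor$ too. By \eqref{floor}, $\|w-y'\|_m<1$ whenever $y$ is adjacent to $x$. Since $H$ is $C(Q)$-closed, $O$ contains an unused vertex $x'$ that is adjacent to $y'$ exactly when $x$ is adjacent to $y$. This gives the extension.
\end{proof}

Now suppose that $Q$ is totally disconnected. List its clopen subsets as $A_1,A_2,\dots$, with repetitions allowed.

\begin{lemma}\label{null}
If $b_j=O(j)$, then the range of $\sum_j4^{-j}b_j\mathbf 1_{A_j}$ has Lebesgue measure zero.
\end{lemma}

\begin{proof}
For each $k$, the range is covered by $2^k$ intervals of length $O(k4^{-k})$.
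\end{proof}

\begin{corollary}\label{positive}
If $Q$ is totally disconnected, then some Gaussian measure on $C(Q,m)$ is Rado. If $Q$ is countable and $m$ is bounded, then all non-aligned fully supported measures on $C(Q,m)$ are Rado, with the same graph.
\end{corollary}

\begin{proof}
By Lemma~\ref{closed} and Theorem~\ref{backforth}, it suffices to check that almost every $V$ is i.d.f.\ and dense in $C(Q)$. Density holds whenever the measure is fully supported on $C(Q)$.

For the first statement, let $\xi,\zeta_1,\zeta_2,\dots$ be independent standard normal variables, and put
\[
x=\xi+\sum_j4^{-j}\zeta_j\mathbf 1_{A_j}.
\]
Almost surely $\zeta_j=O(j)$, so the series converges uniformly. The indicators span a dense subspace, so the law of $x$ is Gaussian on both $C(Q)$ and $C(Q,m)$. By Lemma~\ref{null}, the difference of two independent copies of $x$ is a function with null range plus an independent normal constant. It therefore almost surely avoids $\Z$.

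For the second statement, the norms $\|\cdot\|_m$ and $\|\cdot\|_\infty$ are equivalent. Since $Q$ is countable, the i.d.f.\ property follows from Fubini's theorem once we know that each evaluation $\delta_t$ is a multiple of an element of $\Ext$.

Let $k$ be the least value that $m$ takes in every neighbourhood of $t$, and let $O$ be an open neighbourhood of $t$ on which $m\ge k$. Take a continuous $x\colon Q\to[0,1]$ that vanishes off $O$ and equals $1$ exactly at $t$. Then $\|x\|_m=1/k$, so $\ph(x)=1/k$ for some $\ph\in\Ext$. By Milman's theorem, $\ph=\pm\delta_s/l$, where $s$ is the limit of a sequence of points at which $m=l$. As $x(s)>0$, we have $s\in O$, so $l\ge k$. Now $x(s)/l=1/k$ forces $s=t$.
\end{proof}

\section{Proof of Theorem~\ref{mainthree}: spaces that are not $G$-spaces}\label{sec:three}

Call a continuous seminorm $N$ on $X$ \emph{rigid} if $N(f(x)-f(y))=N(x-y)$ for every bounded step-isometry $f$ between dense subsets of $X$, and all $x,y$ in its domain. Call $X$ \emph{flexible} if its only rigid seminorm is zero.

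\begin{lemma}\label{rigid}
If $X$ is not flexible, then every diffuse measure on $X$ is strongly non-Rado.
\end{lemma}

\begin{proof}
Let $N$ be the supremum of all rigid seminorms dominated by the norm. It is non-zero and rigid. If $U$ is a surjective linear isometry, then $N\circ U$ is rigid, because conjugation by $U$ preserves the class of bounded step-isometries. So $N\circ U\le N$, and using $U^{-1}$ gives equality. By \eqref{factor}, every step-isometry preserves $N$-distances.

Sample $x^{(1)},x^{(2)},\dots$ from a diffuse measure. If $i\notin\{j,k,l\}$, then conditioning on all points other than $x^{(i)}$ shows that $N(x^{(i)}-x^{(j)})\ne N(x^{(k)}-x^{(l)})$ almost surely. Thus almost surely every step-isometry $V\to V$ maps each pair to itself, and so is the identity. Lemma~\ref{criterion} applies.
\end{proof}

It is shown in \cite[Section 2]{WTL} that a finite linear relation among suitable functionals forces a bounded step-isometry to preserve them. We need to handle relations given by measures, and we do this by Fourier analysis on $X$.

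\begin{lemma}\label{fourier}
Let $S\subseteq K'$ be a Borel set in which no two distinct elements are proportional. Let $\nu$ be a finite signed measure on $S$ with $\int\ph(x)\,d\nu(\ph)=0$ for all $x\in X$. Then the seminorm $N(x)=\int|\ph(x)|\,d|\nu|(\ph)$ is rigid. In particular, if $X$ is flexible, then $\nu=0$.
\end{lemma}

\begin{proof}
Let $f\colon V\to W$ be a bounded step-isometry, and put $h_\ph(r)=g_\ph(r)-r$ for $\ph\in K'$. These functions are uniformly bounded. By Lemma~\ref{coord}, they have period $1$ and are jointly continuous in $(\ph,r)$. The function
\[
H(x)=\int h_\ph(\ph(x))\,d\nu(\ph)
\]
is continuous on $X$. On $V$ it equals $\int\ph(f(x)-x)\,d\nu(\ph)=0$, so it vanishes identically.

For $n\ne0$, integration by parts gives the Fourier coefficient
\[
\widehat h_\ph(n)=\frac1{2\pi in}\int_0^1e^{-2\pi inr}\,dg_\ph(r),
\qquad\text{so}\qquad|\widehat h_\ph(n)|\le\frac1{2\pi|n|}.
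\]
To obtain an absolutely convergent series, we take the difference of two Gaussian averages. Let $Y$ be a random vector in $X$ with a centred Gaussian law, and put $a_\ph=2\pi^2\,\mathbb E[\ph(Y)^2]>0$. Let $w(s)=e^{-s}-e^{-2s}$, so that $0<w(s)\le\min(s,1/s)$ for $s>0$. For every $a>0$,
\begin{equation}\label{summable}
\sum_{n\ge1}\frac{w(an^2)}n\le a\sum_{n\le a^{-1/2}}n+\frac1a\sum_{n>a^{-1/2}}n^{-3}\le\frac52.
\end{equation}
By Fubini's theorem, for each $x\in X$,
\begin{equation}\label{transform}
0=\mathbb E\big[H(x+Y)-H(x+\sqrt2\,Y)\big]
=\sum_{n\ne0}\int\widehat h_\ph(n)\,w(a_\ph n^2)\,e^{2\pi in\ph(x)}\,d\nu(\ph).
\end{equation}

Let $\Lambda_n$ be the image of the complex measure $\widehat h_\ph(n)w(a_\ph n^2)\,d\nu(\ph)$ under $\ph\mapsto n\ph$. By \eqref{summable}, $\Lambda=\sum_{n\ne0}\Lambda_n$ is a finite complex measure on $X^*$. Equation \eqref{transform} says that $\int e^{2\pi i\psi(x)}\,d\Lambda(\psi)=0$ for all $x\in X$. Hence all finite-dimensional marginals of $\Lambda$ vanish. Since $X$ is separable, the evaluations generate the weak$^*$ Borel $\sigma$-algebra, and so $\Lambda=0$.

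The measures $\Lambda_n$ are carried by the pairwise disjoint sets $nS$, so each of them is zero. As $w>0$, it follows that $h_\ph$ is constant for $|\nu|$-almost every $\ph$. For such $\ph$ we have $\ph(f(x)-f(y))=\ph(x-y)$ for all $x,y\in V$. Thus $N$ is rigid.

If $N=0$, then $|\nu|$-almost every $\ph$ vanishes on a countable dense subset of $X$. Since $0\notin S$, this gives $\nu=0$.
\end{proof}

A function $h$ on $K$ is \emph{homogeneous} if $h(\lambda\ph)=\lambda h(\ph)$ whenever $\lambda\in\R$ and $\ph,\lambda\ph\in K$. The passage from measures on $\Ext$ to $G$-spaces in the next proof is of a kind familiar from the theory of $L_1$-preduals; compare \cite{Eff,Laz}.

\begin{theorem}\label{gspace}
Let $X$ be flexible. Then every element of $K'$ is a multiple of an element of $\Ext$, and the image of $X$ in $C(K)$ consists of all continuous homogeneous functions. In particular, $X$ is a $G$-space.
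\end{theorem}

\begin{proof}
Fix a dense sequence $(v_j)$ in the unit ball of $X$. Let $\Ext^+$ be the Borel set of those $\ph\in\Ext$ for which the first non-zero term of $(\ph(v_j))$ is positive. Each $\ph\in K'\cap\R\Ext$ can be written uniquely as $\lambda(\ph)e(\ph)$ with $e(\ph)\in\Ext^+$, and the maps $\lambda$ and $e$ are Borel. For a finite signed measure $\nu$ on $K'\cap\R\Ext$, let $\nu^+$ be the image of $\lambda\,d\nu$ under $e$. Every continuous homogeneous function has the same integral against $\nu$ and $\nu^+$.

Suppose that $\ph\in K'\setminus\R\Ext$, and let $\nu$ be a measure on $\Ext$ representing $\ph$. Then $\delta_\ph-\nu^+$ is a non-zero measure on $\{\ph\}\cup\Ext^+$ that annihilates $X$. This contradicts Lemma~\ref{fourier}, so $K'\subseteq\R\Ext$.

Next let $\nu$ be any finite signed measure on $K$ that annihilates $X$. Homogeneous functions vanish at $0$, so we may discard any mass there. Lemma~\ref{fourier} gives $\nu^+=0$. Thus $\nu$ annihilates every continuous homogeneous function, and the Hahn--Banach theorem completes the proof.
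\end{proof}

We will use Theorem~\ref{gspace} in the following form. Let $X$ be flexible, and for non-zero $u\in X$ put
\[
P_u=\{t\in\R\Ext:t(u)=1\},\qquad P_u^n=\{t\in P_u:\|t\|\le n\}.
\]
The set $P_u^n$ is the image of $\{\ph\in K:\ph(u)\ge1/n\}$ under $\ph\mapsto\ph/\ph(u)$, so it is weak$^*$ compact. We call a function on $P_u$ \emph{continuous} if it is weak$^*$ continuous on every $P_u^n$. This includes all functions that are continuous for the metric
\begin{equation}\label{metric}
d(t,t')=\sum_j2^{-j}|t(v_j)-t'(v_j)|
\end{equation}
on $X^*$, since $d$ induces the weak$^*$ topology on bounded sets.

Let $b$ be bounded and continuous on $P_u$. The function equal to $\ph(u)\,b(\ph/\ph(u))$ when $\ph(u)\ne0$, and to $0$ otherwise, is continuous and homogeneous on $K$. It therefore defines an element $J_ub\in X$, and
\begin{equation}\label{J}
t(J_ub)=b(t)\quad(t\in P_u),\qquad\|J_ub\|\le\|u\|\,\|b\|_\infty.
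\end{equation}

\begin{proof}[Proof of Theorem~\ref{mainthree}]
The first statement follows from Lemma~\ref{rigid} and Theorem~\ref{gspace}. For the second, it suffices to find an isometric copy of $c_0$ in every infinite-dimensional flexible space. In such a space $\Ext$ is infinite, so Baire's theorem gives $u$ with $P_u$ infinite. The metric space $(P_u,d)$ then carries an infinite sequence of non-zero bounded continuous functions $b_i$ with disjoint supports. The vectors $J_ub_i$ are non-zero, and no two of them are non-zero at the same point of $K$. Their closed span is isometric to $c_0$.
\end{proof}

\section{Proof of Theorem~\ref{maintwo}: spaces with separable dual}\label{sec:two}

Being a $G$-space is not enough for flexibility. If $\ph$ and $\lambda\ph$ both lie in $K'$, then by \eqref{scale} the map $g_\ph$ commutes with the translations by $1$ and by $1/\lambda$. When $\lambda$ is irrational, this makes $g_\ph$ itself a translation. The integer weights $m$ come from assembling all constraints of this kind.

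\begin{lemma}\label{unit}
Let $X$ be flexible with $\Ext$ countable. Then there is $u\in X$ such that $|\ph(u)|\in\{1,\frac12,\frac13,\dots\}$ for every $\ph\in\Ext$.
\end{lemma}

\begin{proof}
By Baire's theorem, choose $v\in X$ with $\ph(v)\ne0$ for all $\ph\in\Ext$. Write $P=P_v$ and $P^n=P_v^n$. Each $t\in P$ is a coordinate of every bounded step-isometry. Let $\Pi_t$ be the set of $s\in\R$ such that $g_t(r+s)=g_t(r)+s$ for all $r$ and all bounded step-isometries.

The set $\Pi_t$ is a closed subgroup of $\R$. It contains $\|t\|$, by Lemma~\ref{coord}(2) and \eqref{scale}. It is not all of $\R$, since otherwise $x\mapsto|t(x)|$ would be rigid. Hence $\Pi_t=\rho(t)\Z$, where $\rho(t)>0$ and $\|t\|/\rho(t)\in\N$.

By Lemma~\ref{coord}(1), if $t_j\to t$ in $P^n$ and $s_j\in\Pi_{t_j}$ converges to $s$, then $s\in\Pi_t$. It follows that $\rho$ is bounded away from $0$ on the compact set $P^n$, for otherwise some $\Pi_t$ would equal $\R$. Also $\rho\le n$ on $P^n$. So there is an integer $L$, depending on $n$, such that
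\begin{equation}\label{ratios}
\text{if $t_j\to t$ in $P^n$, then all limit points of $\rho(t_j)/\rho(t)$ lie in $\{1,\dots,L\}$.}
\end{equation}
Call a function $\theta$ on a subset of $P^n$ \emph{admissible} if it is continuous, $\theta>1$, and $\theta\rho$ is integer-valued.

\begin{claim*}
An admissible function on a closed set $F\subseteq P^n$ has an admissible extension to $P^n$.
\end{claim*}

\begin{proof}[Proof of Claim]
We first extend to a clopen neighbourhood of $F$. Let $\tilde\theta$ be any continuous extension to $P^n$, and put $h=\tilde\theta\rho$. By \eqref{ratios}, $F$ has an open neighbourhood $O$ on which $h$ is within $1/(2L+2)$ of an integer. Call that integer $\ell(t)$, and define $\theta=\ell/\rho$ on $O$. This agrees with the given function on $F$.

Suppose that $t_j\to t$ in $O$, and pass to a subsequence along which $\rho(t_j)/\rho(t)\to k$. Then $h(t_j)\to kh(t)$, so
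\[
|\ell(t_j)-k\ell(t)|\le\frac{1+k}{2L+2}+o(1)\le\frac12+o(1).
\]
Thus $\ell(t_j)=k\ell(t)$ eventually, and $\theta(t_j)\to\theta(t)$. So $\theta$ is continuous. Since $P^n$ is countable and compact, we can shrink $O$ to a clopen neighbourhood of $F$ on which $\theta>1$.

Every singleton carries an admissible function. By what we have just shown, so does some clopen neighbourhood of each point. Cover $P^n\setminus O$ by finitely many such neighbourhoods, make them disjoint from each other and from $O$, and combine the functions.
\end{proof}

Applying the claim to $\emptyset\subseteq P^1\subseteq P^2\subseteq\cdots$ in turn gives a continuous $\theta>1$ on $P$ with $\theta\rho$ integer-valued. Put $u=J_v(1/\theta)$. Each $\ph\in\Ext$ equals $\pm t/\|t\|$ for some $t\in P$, and then $1/|\ph(u)|=\|t\|\theta(t)\in\N$.
\end{proof}

\begin{lemma}\label{model}
Let $X$ and $u$ be as in Lemma~\ref{unit}, and let $P=P_u$. Then $X$ can be identified isometrically with a space $C(Q,m)$, where $Q$ is totally disconnected and contains the set $P$ as a dense subset, and each functional $t\in P$ acts on $C(Q)$ as evaluation at $t$. Moreover, one can arrange that either $Q$ is countable and $m$ is bounded, or $Q$ is uncountable.
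\end{lemma}

\begin{proof}
Regard each $x\in X$ as the function $t\mapsto t(x)$ on $P$, and put $m(t)=\|t\|$. By Lemma~\ref{unit}, $m(t)\in\N$ and $\|x\|=\sup_{t\in P}|x(t)|/m(t)$. By \eqref{J}, $X$ contains every bounded continuous function on $P$. If $P$ is bounded, then it is compact, and we may take $Q=P$.

Suppose that $P$ is unbounded. The bounded functions are still dense in $X$. Indeed, the truncation of $x$ at $\pm n$ is at distance
\[
\max_{\ph\in K}\big(|\ph(x)|-n|\ph(u)|\big)^+
\]
from $x$. This tends to $0$ by Dini's theorem, because $\ph(u)\ne0$ on $K'$. Choose bounded continuous functions $b_1,b_2,\dots$ that are dense in $X$.

By the uniform boundedness principle, some element of $X$ is unbounded on $P$. Composing it with a suitable continuous map $\R\to[0,1]$ gives a continuous function $b_0$ on $P$ whose range is dense in $[0,1]$.

Since $P$ is countable, there is a countable dense set $D\subseteq\R$ that misses the range of every $b_i$. The sets $\{b_i<r\}$, for $i\ge0$ and $r\in D$, have continuous indicators and separate the points of $P$. Let $Q$ be the Stone space of the countable Boolean algebra that they generate. It is compact, metrizable and totally disconnected, and it contains $P$ as a dense subset.

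Restriction to $P$ identifies $C(Q)$ with the uniform closure of the simple functions of this algebra. That closure consists of bounded continuous functions and contains every $b_i$. Thus $C(Q)$ is a dense subspace of $X$, and setting $m=\infty$ on $Q\setminus P$ gives $X=C(Q,m)$. Finally, $b_0$ maps $Q$ onto $[0,1]$, so $Q$ is uncountable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maintwo}]
The first statement is in Corollary~\ref{positive}. For the second, by Lemmas~\ref{rigid} and \ref{model}, it suffices to show that $\Ext$ is countable when $X$ is flexible and $X^*$ is separable.

Let $\ph,\psi\in\Ext$ with $\ph\ne\pm\psi$. Choose a unit vector $u$ with $\ph(u)>\frac12$ and $\psi(u)\ne0$. Choose a continuous $b\colon P_u\to[0,1]$ that equals $1$ at $\ph/\ph(u)$ and $0$ at $\psi/\psi(u)$. By \eqref{J},
\[
\|\ph-\psi\|\ge(\ph-\psi)(J_ub)=\ph(u)>\tfrac12.
\]
So $\Ext$ is a uniformly separated subset of a separable space, and is countable.
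\end{proof}

\section{Proof of Theorem~\ref{mainone}: strongly non-Rado Gaussian measures}\label{sec:one}

A flexible space has no rigid seminorm, so we need a different invariant. In \cite{BJQ2}, two graphs arising from $C[0,1]$ are told apart by whether pairs of functions cross finitely or infinitely often. We take this idea further, using the homeomorphism type of the set on which \emph{three} functions agree. We design a Gaussian measure under which this set, with positive probability, has a compact open piece whose type has a non-atomic distribution. That piece then identifies the triple.

The construction must survive the random perturbation that gives the measure full support. This is ensured by the following lemma, which is proved in the appendix. Let $\Sigma=\{1,2,3,4\}^\N$.

\begin{lemma}\label{coding}
There is a family $(F_a)_{a\in\Sigma}$ of pairwise non-homeomorphic compact subsets of $\{0,1\}^\N$, continuous in the Hausdorff metric, with the following property. Let $(M,d)$ be a metric space, and let $C\subseteq M$ be compact and uncountable. Then there are an open set $O\subseteq M$, a bounded continuous map $\kappa\colon M\to\R^2$, a class of $1$-Lipschitz maps $\gamma\colon M\to\R^2$ called \emph{good}, and a label $a(\gamma)\in\Sigma$ for each good map, such that:
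\begin{enumerate}
\item if $\gamma$ is good, then $\{t\in O:\kappa(t)=\gamma(t)\}$ is a subset of $C$ homeomorphic to $F_{a(\gamma)}$;
\item if $\gamma$ is $1$-Lipschitz, then the set of $v\in\R^2$ for which $\gamma+v$ is good has positive area, and $v\mapsto a(\gamma+v)$ is injective on this set;
\item among $1$-Lipschitz maps, goodness and the label are Borel functions of the values at a fixed countable set of points.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{bad}
If $X$ is flexible and does not satisfy condition (c) of Theorem~\ref{mainone}, then some Gaussian measure on $X$ is strongly non-Rado.
\end{theorem}

\begin{proof}
We set up two cases in a common notation. In each we specify a Banach space $E$ densely embedded in $X$, vectors $u,v_1,v_2,\dots\in E$, and a Hausdorff space $\Omega$ with compact metrizable subsets $\Omega_k$. We also specify sets $C\subseteq M\subseteq\Omega$, a metric $d$ on $M$, and a closed \emph{crossing set} $Z(\tau)\subseteq\Omega$ for each triple $\tau=(x_1,x_2,x_3)\in E^3$.

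\smallskip
\emph{Case A: $\Ext$ is uncountable.} Let $E=X$, with $(v_j)$ and $d$ as in \eqref{metric}. Countably many sets of the form $\{\ph:\ph(u)\ge1\}$ cover $\Ext$, so we can choose $u$ for which $C=P_u^1$ is uncountable. Let $M=P_u$.

Let $\Omega$ be the set of lines $\R\ph$ with $\ph\in K'$, with the quotient topology from $K'$. Identify $M$ with the open set of lines that do not annihilate $u$. The map $\ph\mapsto\ph/\ph(u)$ is $d$-continuous, so $d$-open subsets of $M$ are open in $\Omega$. Any two lines lie in a set of this kind for some choice of $u$, so $\Omega$ is Hausdorff. Let $\Omega_k$ be the image of the compact set $\{\ph\in K:d(\ph,0)\ge1/k\}$. As a Hausdorff image of a compact metric space, it is compact and metrizable. The set $C$ is the image of the compact set $\{\ph\in K:\ph(u)\ge1\}$. Finally, let $Z(\tau)$ consist of the lines $\R\ph$ with $\ph(x_1)=\ph(x_2)=\ph(x_3)$.

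\smallskip
\emph{Case B: $\Ext$ is countable.} Write $X=C(Q,m)$ as in Lemma~\ref{model}. Since (c) fails, $Q$ is uncountable. Let $E=C(Q)$, $u=1$ and $v_j=\mathbf 1_{A_j}$, where $(A_j)$ lists the clopen sets. Put $C=M=\Omega_k=\Omega=Q$, with the compatible metric $d(t,t')=\sum_j2^{-j}|v_j(t)-v_j(t')|$. Let $Z(\tau)=\{t:x_1(t)=x_2(t)=x_3(t)\}$.

\smallskip
In both cases $C$ lies in some $\Omega_k$, and $d$ induces the topology that $C$ inherits from $\Omega$. Elements of $E$ define functions on $M$, and $u$ defines the constant $1$. Apply Lemma~\ref{coding}. The two components of $\kappa$ are given by elements $e_1,e_2\in E$; in Case A this uses \eqref{J}. Let $\mu$ be the law of
\[
x=\xi u+\eta_1e_1+\eta_2e_2+\sum_j4^{-j}\zeta_jv_j,
\]
where all the coefficients $\xi,\eta_i,\zeta_j$ are independent standard normal variables. The $v_j$ span a dense subspace of $E$, so $\mu$ is Gaussian on $E$ and on $X$. Take independent copies $x^{(i)}$, with coefficients $\xi^{(i)},\eta^{(i)},\zeta^{(i)}$. Almost surely these points are distinct and form a dense subset $V$ of $E$.

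\begin{claim*}
Almost surely, for every step-isometry $f\colon V\to V$, there is a homeomorphism $h$ of $\Omega$ that maps each $\Omega_k$ into some $\Omega_l$ and satisfies $h(Z(\tau))=Z(f(\tau))$ for all $\tau\in V^3$.
\end{claim*}

\begin{proof}[Proof of Claim]
Write $f=U\circ f_0$ as in \eqref{factor}. The adjoint $U^*$ is a weak$^*$ homeomorphism that preserves $\Ext$ and $K'$. By Lemma~\ref{coord} applied to $f_0$,
\begin{equation}\label{twisted}
\ph(f(x))=g_{U^*\ph}\big((U^*\ph)(x)\big)\qquad(x\in V,\ 0\ne\ph\in\R\Ext).
\end{equation}
In Case A, we let $h$ be the map induced on lines by $(U^*)^{-1}$, and we are done.

In Case B, \eqref{twisted} only gives information on the dense subset $P$ of $Q$. We first show that, almost surely, no four elements of $V$ agree at any point of $Q$. Given four indices, choose a non-zero vector $(\lambda_i)\in\R^4$, depending measurably on the $\eta^{(i)}$, with $\sum\lambda_i=0$ and $\sum\lambda_i\eta^{(i)}=0\in\R^2$. The function $\sum\lambda_ix^{(i)}$ vanishes wherever the four elements agree. By Lemma~\ref{null}, it is the sum of a function with null range and the constant $\sum\lambda_i\xi^{(i)}$. Conditioning on all the $\eta^{(i)}$ and $\zeta^{(i)}$ shows that it almost surely has no zero.

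Let $R$ be the set of $(s,t)\in Q^2$ for which the products
\[
\big(x(s)-y(s)\big)\big(f(x)(t)-f(y)(t)\big)\qquad(x,y\in V)
\]
are either all non-negative or all non-positive. This set is closed. By \eqref{twisted}, it contains $(s,t)$ whenever $s,t\in P$ and $U^*t$ is a multiple of $s$. So both projections of $R$ contain $P$, and hence equal $Q$.

Fix $(s,t)\in R$. Suppose that $x(s)=y(s)$ but $f(x)(t)\ne f(y)(t)$. For infinitely many $z\in V$, the value $f(z)(t)$ lies strictly between the latter two numbers. Each such $z$ has $z(s)=x(s)$, which we have excluded. The same argument works in reverse, so
\begin{equation}\label{ties}
x(s)=y(s)\iff f(x)(t)=f(y)(t).
\end{equation}
Thus $x(s)\mapsto f(x)(t)$ is a strictly monotone bijection between dense subsets of $\R$, and it extends to a homeomorphism of $\R$.

If also $(s,t')\in R$ with $t'\ne t$, then $\{(y(t),y(t')):y\in V\}$ lies on the graph of a homeomorphism. This is impossible, since $V$ is dense in $C(Q)$ and so this set is dense in $\R^2$. Hence $s$ determines $t$, and likewise $t$ determines $s$. So $R$ is the closed graph of a bijection $h$ of the compact space $Q$, and $h$ is a homeomorphism. By \eqref{ties}, it maps $Z(\tau)$ onto $Z(f(\tau))$.
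\end{proof}

For a triple $I=(i_1,i_2,i_3)$ of distinct indices, let $\tau_I$ be the corresponding triple of points. As a map $M\to\R^2$,
\[
\big(x^{(i_1)}-x^{(i_3)},\ x^{(i_2)}-x^{(i_3)}\big)=b+A\kappa+r.
\]
Here the vector $b$, the $2\times2$ matrix $A$ and the map $r$ come from the $\xi$'s, the $\eta$'s and the $\zeta$'s, respectively. They are independent, and $b$ and $A$ have everywhere positive densities. The map $r$ is almost surely Lipschitz for $d$, since $\zeta^{(i)}_j=O(j)$. Put $\gamma_I=-A^{-1}(b+r)$, so that
\[
Z(\tau_I)\cap M=\{t\in M:\kappa(t)=\gamma_I(t)\}.
\]
Call $I$ \emph{good} if $\gamma_I$ is good. This is an event, by Lemma~\ref{coding}(3) and the separability of $(M,d)$. With positive probability $A^{-1}r$ is $1$-Lipschitz. Conditioning on $A$ and $r$ and using Lemma~\ref{coding}(2), we see that $I$ is good with positive probability.

For $\tau\in E^3$, let $\mathcal L(\tau)$ be the set of $a\in\Sigma$ such that $F_a$ is homeomorphic to a clopen subset of $Z(\tau)\cap\Omega_l$ for some $l$. A compact metric space has only countably many clopen subsets, so $\mathcal L(\tau)$ is countable.

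The set $\{(a,\tau):a\in\mathcal L(\tau)\}$ is analytic, and hence universally measurable. Indeed, $Z(\tau)\cap\Omega_l$ is an upper semicontinuous, and so Borel, function of $\tau$. The condition asks for a partition of this set into two compact sets, together with a compact graph of a bijection from $F_a$ to the first of them. These are Borel conditions on the compact sets involved.

Suppose that $I$ is good and that a step-isometry $f\colon V\to V$ maps $\tau_I$ to $\tau_{I'}$. By Lemma~\ref{coding}(1), $Z(\tau_I)\cap O$ is a relatively open subset of $Z(\tau_I)$, contained in $C$ and homeomorphic to $F_{a(\gamma_I)}$. Its image under the homeomorphism of the claim is compact, is relatively open in $Z(\tau_{I'})$, and lies in some $\Omega_l$. Therefore
\begin{equation}\label{label}
I\text{ is good and }a(\gamma_I)\in\mathcal L(\tau_{I'}).
\end{equation}

If some index $i$ of $I$ does not occur in $I'$, then \eqref{label} has probability zero. To see this, condition on all coefficients except $\xi^{(i)}$. This fixes the countable set $\mathcal L(\tau_{I'})$. Varying $\xi^{(i)}$ translates $\gamma_I$ by multiples of a fixed non-zero vector. By Lemma~\ref{coding}(2), only countably many values of $\xi^{(i)}$ satisfy \eqref{label}.

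There are countably many pairs $(I,I')$. So, almost surely, every step-isometry $V\to V$ permutes the three points of $\tau_I$ for every good $I$.

By separability, there is a ball $B\subseteq X$ of diameter less than $1$ such that, with positive probability, $(1,2,3)$ is good and $x^{(1)}\in B$. By independence, there are almost surely infinitely many $n$ for which $(3n+1,3n+2,3n+3)$ is good and $x^{(3n+1)}\in B$. Lemma~\ref{criterion}, applied to these points $x^{(3n+1)}$, shows that $V$ is strongly non-Rado.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainone}]
Corollary~\ref{positive} shows that (c) implies (a). Gaussian measures are non-aligned and fully supported, so (a) implies (b). If (c) fails, then some Gaussian measure is strongly non-Rado, by Theorem~\ref{bad} if $X$ is flexible and by Lemma~\ref{rigid} if it is not. In particular, (b) fails.
\end{proof}

\section{Examples and non-isomorphism of Rado graphs}

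Theorems~\ref{mainone} and \ref{maintwo} divide the spaces with separable dual into three classes. All three occur among the hyperplanes
\[
X_\lambda=\{x\in c:\lim_nx_n=\lambda x_1\},\qquad0\le\lambda\le1.
\]
The dependence on $\lambda$ below resembles the dependence on the circumference found by Angel and Spinka \cite{AS} for geometric random graphs on circles.

\begin{corollary}
If $\lambda$ is rational and non-zero, then all Gaussian measures on $X_\lambda$ are Rado, with the same graph. If $\lambda$ is irrational, then all are strongly non-Rado. On $X_0=c_0$, some are Rado and some are strongly non-Rado.
\end{corollary}

\begin{proof}
Let $\lambda=a/b$ with $a,b\in\N$. Put $z(n)=bx_n$ for $n\ge2$, and $z(\infty)=ax_1$. This identifies $X_\lambda$ with $C(\{2,3,\dots,\infty\},m)$, where $m(n)=b$ and $m(\infty)=a$. Theorem~\ref{mainone} applies.

Let $\lambda$ be irrational. By Milman's theorem, $\Ext\subseteq\{\pm\delta_n:n\in\N\}\cup\{\pm\lambda\delta_1\}$. Among these functionals, only $\delta_1$ norms $(1,\lambda,\lambda,\dots)$, and for $n\ge2$ only $\delta_n$ norms the $n$th unit vector. So every $\delta_n$ is extreme, and $\lambda\delta_1=\lim_n\delta_n$ lies in $K'$. As noted at the start of Section~\ref{sec:two}, $g_{\delta_1}$ is then always a translation. Thus $x\mapsto|x_1|$ is rigid, and Lemma~\ref{rigid} applies.

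Finally, $c_0$ has the form required in Theorem~\ref{maintwo}. It fails condition (c) of Theorem~\ref{mainone}, because $0\in K$ for $c_0$, whereas under (c) every $\ph\in K$ satisfies $|\ph(1)|\ge1/\max m$.
\end{proof}

It is proved in \cite{BJQ1} that the isomorphism type of the random graph determines the Banach space up to isometry. By the Banach--Stone theorem, the graphs $GR(C(Q))$ for non-homeomorphic countable compact spaces $Q$ are therefore non-isomorphic. So Theorem~\ref{mainone} provides uncountably many graphs $GR(X)$.

One problem remains open. Theorems~\ref{maintwo} and \ref{mainthree} do not decide which $G$-spaces with non-separable dual carry \emph{some} Rado Gaussian measure. The space of continuous functions on the Cantor set does, by Theorem~\ref{maintwo}, and $C[0,1]$ does, by \cite{BJQ2}. For which compact metric spaces $Q$ does $C(Q)$ carry one?

\section{Appendix}

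This appendix contains the proof of Lemma~\ref{coding}. We use the Euclidean metric on $\R^2$.

\subsection*{The sets $F_a$}
We distinguish compact sets in the classical way, by Cantor--Bendixson ranks near the perfect kernel. A point has \emph{rank $r$} if it is isolated in the $r$th derived set.

For $j\in\N$, form $Y_j$ from a Cantor set and the ordinal interval $[0,\omega^j]$ by identifying $\omega^j$ with one point of the Cantor set. This space is compact, metrizable and totally disconnected, so we may regard it as a subset of $\{0,1\}^\N$. The ordinals below $\omega^j$ have ranks $0,\dots,j-1$, and the gluing point is a limit of points of each of these ranks. Writing juxtaposition for concatenation, put
\[
F_a=\{0^\infty\}\cup\bigcup_{k\ge0}0^k1\,Y_{4k+a_{k+1}}\qquad(a\in\Sigma).
\]
These sets are compact and depend continuously on $a$.

The perfect kernel of $F_a$ consists of the Cantor sets together with $0^\infty$, and $0^\infty$ is a limit of points of every finite rank. Hence $j\in\{4k+a_{k+1}:k\ge0\}$ if and only if some point of the perfect kernel is a limit of points of rank $j-1$ but not of points of rank $j$. So the homeomorphism type of $F_a$ determines $a$.

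\subsection*{The map $\kappa$}
Index the closed dyadic subsquares of $S_\emptyset=[0,1]^2$ by finite strings $\alpha$ over $\{1,2,3,4\}$, so that $S_{\alpha1},\dots,S_{\alpha4}$ are the quarters of $S_\alpha$. Let $z_\alpha$ be the lower left corner of $S_\alpha$. For $a\in\Sigma$, let $z_a$ be the limit of $z_\alpha$ along the initial segments of $a$. Let $\Gamma_\alpha$ be the union of seven segments: the four sides of $S_\alpha$, its two midlines, and its diagonal through $z_\alpha$.

A \emph{word} of length $k$ is a pair $w=(\alpha,\beta)\in\{1,2,3,4\}^k\times\{0,1\}^k$. Its eight \emph{children} are the words $(\alpha i,\beta j)$. Put $\eps_k=16^{-k}/200$.

Let $C_0$ be the perfect kernel of $C$, which is non-empty. By induction on the length $k$, choose for each word $w$ an open ball $O_w$ in $M$, with centre $t_w\in C_0$ and radius $r_w\le\eps_k$. We require that the closed balls of radius $2r_{w'}$ about $t_{w'}$, for the eight children $w'$ of $w$, be pairwise disjoint and contained in $O_w$. This is possible because $C_0$ has no isolated points.

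For $(a,y)\in\Sigma\times\{0,1\}^\N$, the balls indexed by the initial words of $(a,y)$ have exactly one common point $\iota(a,y)$. It lies in $C_0$, by compactness. The map $\iota$ is continuous and injective.

Let $\chi_w\colon M\to[0,1]$ be continuous, equal to $1$ on $O_w$, and equal to $0$ at distance at least $2r_w$ from $t_w$. Let $T$ be the set of initial words of elements of the closed set $\Delta=\{(a,y):y\in F_a\}$. Write $\alpha^-$ for $\alpha$ with its last letter removed, and define
\[
O=O_\emptyset,\qquad
\kappa(t)=\sum_{\emptyset\ne w=(\alpha,\beta)\in T}\chi_w(t)\,(z_\alpha-z_{\alpha^-}).
\]
The terms indexed by words of length $k$ have disjoint supports and norm at most $\sqrt2\cdot2^{-k}$. So $\kappa$ is bounded and continuous.

Each $t\in O$ is of one of two kinds.
\begin{itemize}
\item[(I)] The point $t$ lies in $O_w$ for arbitrarily long $w\in T$. Since $\Delta$ is closed, these are exactly the points $t=\iota(a,y)$ with $(a,y)\in\Delta$. For them, $\kappa(t)=z_a$.
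\item[(II)] There is a longest $w=(\alpha,\beta)\in T$ with $t\in O_w$. Then $\kappa(t)$ lies on a segment from $z_\alpha$ to some $z_{\alpha i}$, and so $\kappa(t)\in\Gamma_\alpha$.
\end{itemize}

\subsection*{Good maps}
Call a $1$-Lipschitz map $\gamma\colon M\to\R^2$ \emph{good} if $\gamma(t_\emptyset)\in S_\emptyset$ and
\[
\operatorname{dist}(\gamma(t_w),\Gamma_\alpha)>\eps_k
\quad\text{for every $k\ge0$ and every word $w=(\alpha,\beta)$ of length $k$.}
\]
The $\eps_k$-neighbourhood of $\Gamma_\alpha$ has area at most $56\eps_k$. So for any $1$-Lipschitz $\gamma$, the set of $v$ for which $\gamma+v$ is good has area at least
\[
1-\sum_{k\ge0}8^k\cdot56\eps_k=1-\tfrac{112}{200}>0.
\]
This is the first part of (2).

Now let $\gamma$ be good. For a word $w=(\alpha,\beta)$ of length $k$, the set $\gamma(O_w)$ lies in the disc of radius $\eps_k$ about $\gamma(t_w)$, and this disc misses $\Gamma_\alpha$. So no point of kind (II) satisfies $\kappa(t)=\gamma(t)$.

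Call $w$ \emph{active} if $\gamma(t_w)\in S_\alpha$. The empty word is active. If $w$ is not active, then its disc misses $S_\alpha$, and no child of $w$ is active. If $w$ is active, then its disc lies in the interior of a single quarter $S_{\alpha i}$, and its active children are exactly $(\alpha i,\beta0)$ and $(\alpha i,\beta1)$.

It follows that $\gamma(\iota(a,y))=z_a$ if and only if every initial word of $(a,y)$ is active. It also follows that for each $y$ there is exactly one such $a$, say $a=\sigma(y)$, and that $\sigma(y)_{k+1}$ depends only on $y_1,\dots,y_k$. Define the label
\[
a(\gamma)=\sigma(0^\infty).
\]
Property (3) is clear from the definitions.

If $y$ begins with $0^k1$, then $\sigma(y)_{k+1}=a(\gamma)_{k+1}$. For such $y$, membership in $F_a$ depends on $a$ only through $a_{k+1}$. Also $0^\infty$ lies in every $F_a$. Thus $y\in F_{\sigma(y)}$ if and only if $y\in F_{a(\gamma)}$, and
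\[
\{t\in O:\kappa(t)=\gamma(t)\}=\{\iota(\sigma(y),y):y\in F_{a(\gamma)}\}.
\]
The map $y\mapsto\iota(\sigma(y),y)$ is a continuous injection on a compact set, which proves (1).

Finally, if $\gamma+v$ is good and has label $a$, then $v=z_a-\gamma(\iota(a,0^\infty))$. So the label determines $v$, which completes the proof of (2). \qed

\end{document}
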